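\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\T}{\intercal}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\barf}{\bar f}
\newcommand{\As}{\bar A^*}
\newcommand{\Ups}{\bar\Upsilon}
\newcommand{\head}[1]{\smallbreak\noindent\textbf{#1}\ }
\newcommand{\subhead}[1]{\smallbreak\noindent\textit{#1}\ }

\title{Fixed step-size stochastic approximation in one step:\\
A short proof of ergodicity, bias and covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Lauand, Kontoyiannis and Meyn on the recursion
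\[
\theta_{n+1}=\theta_n+\alpha f(\theta_n,\Phi_{n+1}),
\]
in which $\{\Phi_n\}$ is a Markov chain satisfying the drift condition (DV3), the Lipschitz constant of $f$ may be unbounded, and the mean flow is stable but need not be contractive.

\head{1.} A single one-step identity yields the moment bounds, the bias and the steady-state covariance, through different choices of a test function.

\head{2.} Exponential coupling with a stationary solution follows from the ergodic theorem, applied to blocks whose length does not depend on $\alpha$.

\head{3.} The smoothness hypotheses of the original statement need correction. Uniqueness of the invariant law can fail if $f$ is only Lipschitz, and two remainder estimates can fail even if its Jacobian is Lipschitz. We give four-state counterexamples, and prove all of the conclusions, with the original orders, under explicit smoothness conditions.
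\end{abstract}

\noindent\textbf{MSC subject classifications:} 62L20, 60J05

\section{Introduction}

Stochastic approximation (SA) seeks a root $\theta^*$ of the vector field $\barf(\theta)=\int f(\theta,x)\,\pi(dx)$, using observations of a Markov chain $\{\Phi_n\}$ with invariant law $\pi$. With a fixed step-size the algorithm is
\begin{equation}\label{e:SA}
\theta_{n+1}=\theta_n+\alpha f(\theta_n,\Phi_{n+1}),\qquad \theta_0\in\R^d,
\end{equation}
and its \emph{mean flow} is the ODE $\frac{d}{dt}\vartheta_t=\barf(\vartheta_t)$.

\head{Fixed step-size.}
Lauand, Kontoyiannis and Meyn \cite[Thm.~2.1]{LKM} describe the steady state of $\Psi_n=(\theta_n,\Phi_n)$ for small $\alpha$. It is unique, and every solution couples with a stationary one at an exponential rate. The error $\tilde\theta_n=\theta_n-\theta^*$ has fourth moment $O(\alpha^2)$, mean $O(\alpha)$, and second moment $\alpha Z^*+O(\alpha^2)$.

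Their proof compares \eqref{e:SA} with the mean flow over windows of about $T/\alpha$ steps. It imports a multiplicative bound for the noise, a drift inequality and several fourth-moment estimates from \cite{BCDKM}, and then carries out a second analysis of this kind for the sensitivity process $\partial\theta_n/\partial\theta_0$. None of these ingredients is used here.

\head{Smoothness.}
The assumptions (A1)--(A5) listed in \cite{LKM} ask only that $f$ be Lipschitz in $\theta$, and the theorem is false under this literal reading. Differentiability of $f$ is presupposed there, both in the formula for the bias and in the definition of the sensitivity process. We state it as (S1), and show in Proposition~\ref{t:ex1} that it cannot be dropped.

Two of the remainder estimates need more. By Proposition~\ref{t:ex2}, they are wrong by a factor $\sqrt\alpha$ in an example with Lipschitz Jacobian. We prove them as stated in \cite{LKM} under (S2), a Taylor expansion of the Jacobian at the single point $\theta^*$. No other conclusion uses (S2).

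\head{Main contributions.}
The proof has three parts.

\subhead{A. Moment bounds.}
Correcting a test function $h$ by the solution to Poisson's equation gives an exact one-step formula, Lemma~\ref{t:id}. When $h$ grows like $\|\theta-\theta^*\|^q$, the error in this formula is at most a constant times $H(\theta)v(x)$. Here $H$ is explicit and of second order in the step, and $v$ is the Lyapunov function of the noise. The main idea is to \emph{add a multiple of this error bound to the Lyapunov function}. The noise contracts $v$ by a fixed factor at each step, so the added term pays for the error. Stability and the sharp order $\alpha^{q/2}$ follow together.

\subhead{B. Topological ergodicity.}
The difference of two solutions is multiplied at each step by a matrix $I+\alpha B_n$. A first-order expansion of the product of a fixed number of these matrices, followed by Birkhoff's theorem, shows that the difference decays exponentially.

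\subhead{C. Bias and variance.}
The expansions are the steady-state means of Lemma~\ref{t:id}, with $h$ linear, quadratic and cubic.

\head{Prior work and related approaches.}
The closest work is \cite{LKM} together with \cite{BCDKM}, and we know of no other proof at this level of generality. Weighting a power of $\|\theta\|$ by the Lyapunov function of the noise comes from \cite{BCDKM}. There the weight is of order one, and the drift is obtained over long windows.

The use of Poisson's equation is due to M\'etivier and Priouret \cite{MP}, and Lemma~\ref{t:id} is an instance of the perturbed test function method \cite{Kus}. Recent one-step arguments of this type include \cite{HM,LXZ}. The bounds of \cite{HM} require projection of the iterates when the noise is unbounded. Our Lyapunov function for the mean flow is the classical integral along trajectories \cite{Kha}, smoothed in the spirit of \cite{Wil}; see \cite{Vid} for a related construction in SA. Grouping random matrices into blocks is also a standard device \cite{GL,DMNSW}.

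Steady-state moment identities were used to compute bias in \cite{DDB,HCX,HZCX}. The nonlinear Markovian results of \cite{HZCX} assume uniform ergodicity and strong monotonicity. Those of \cite{AG} assume a finite chain and a compact parameter set, and that paper anticipates remainders of order $\alpha^{3/2}$ under reduced smoothness. Gaussian approximation of the steady state for contractive SA is obtained in \cite{ZX}.

\head{Organization.}
Section~\ref{s:main} contains the assumptions, the one-step identity and the theorem. The counterexamples are in Section~\ref{s:ex}, and Section~\ref{s:con} concludes. The remaining proofs are given in full in the Appendix.

\section{Main Results}\label{s:main}

\subsection{Preliminaries}

The chain $\{\Phi_n\}$ evolves on a locally compact separable metric space $\X$, with kernel $P$ and invariant law $\pi$. Operators such as $P$ and $\pi$ act on the variable $x$, with $\theta$ held fixed. The assumptions of \cite{LKM} are the following.

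\head{(A1)} The step-size $\alpha>0$ is constant.

\head{(A2i)} For some function $L$, each $f(\cdot,x)$ is $L(x)$-Lipschitz and $\|f(0,x)\|\le L(x)$.

\head{(A2ii)} The chain is $\psi$-irreducible and aperiodic. There are finite functions $V\ge0$ and $W\ge1$, a small set $S_0$ and a constant $b$ such that $v:=e^V$ satisfies
\begin{equation}\tag{DV3}
Pv\le \exp(-W+b\,1_{S_0})\,v .
\end{equation}
Each sublevel set of $W$ is small or empty, and $V$ is bounded on it.

\head{(A3)} One of two conditions holds.
(A3$^\circ$): The limit $\barf_\infty(\theta)=\lim_{a\to\infty}\barf(a\theta)/a$ exists for each $\theta$ and defines a globally asymptotically stable ODE.
(A3$^\bullet$): There are $\varrho_v>0$ and a Lipschitz $C^1$ function $V_0\ge0$ such that, along the mean flow, $V_0(\vartheta_t)\ge\varrho_v\|\vartheta_t\|$ and $\frac{d}{dt}V_0(\vartheta_t)\le-\varrho_vV_0(\vartheta_t)$ whenever $\|\vartheta_t\|\ge1/\varrho_v$.

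\head{(A4)} $\lim_{a\to\infty}\sup_x L(x)/\max\{a,W(x)\}=0$.

\head{(A5)} The mean flow is globally asymptotically stable, with equilibrium $\theta^*$. The Jacobian $\bar A=\partial\barf$ is bounded and Lipschitz, and $\As=\bar A(\theta^*)$ is Hurwitz.

\smallskip
Call a measurable function $\ell$ on $\X$ \emph{moderate} if $\sup_x\|\ell(x)\|^k/v(x)<\infty$ for every $k\ge1$. Polynomials in $V$ are moderate, and so are sums and products of moderate functions. The two smoothness conditions are these.

\head{(S1)} Each $f(\cdot,x)$ is continuously differentiable. Its Jacobian is denoted $A(\theta,x)$.

\head{(S2)} In addition, there are moderate functions $\ell$ and $A'$, with $A'(x)$ a linear map from vectors to matrices, such that
\[
\|A(\theta,x)-A(\theta^*,x)-A'(x)[\theta-\theta^*]\|\le\ell(x)\|\theta-\theta^*\|^2 .
\]
Condition (S2) is automatic for linear SA. It also holds if $f(\cdot,x)$ is $C^3$, with second and third derivatives bounded by a polynomial in $V(x)$.

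\head{Notation.}
For moderate $g$ put $Rg=\sum_{n\ge1}(P^ng-\pi(g))$; convergence is shown in Lemma~\ref{t:mc}. Then $\hat g=g-\pi(g)+Rg$ is the zero-mean solution to Poisson's equation, and $P\hat g=Rg$. In particular, with $F:=Rf$,
\begin{equation}\label{e:fish}
\hat f=f-\barf+F,\qquad P\hat f=F .
\end{equation}
As in \cite{LKM}, let $\psi=f-\hat f=\barf-F$ and
\[
\Upsilon_{n+1}=\alpha^{-1}[\psi(\theta_{n+1},\Phi_{n+1})-\psi(\theta_n,\Phi_{n+1})].
\]
With $f^*_n=f(\theta^*,\Phi_n)$ and $\hat f^*_n=\hat f(\theta^*,\Phi_n)$, define
\begin{align}
\Sigma&=\E_\pi\big[f^*_n\hat f_n^{*\T}+\hat f^*_nf_n^{*\T}-f^*_nf_n^{*\T}\big],\label{e:Sigma}\\
\Ups^*&=\E_\pi[\partial_\theta\psi(\theta^*,\Phi_n)f_n^*]
=-\E_\pi[\partial_\theta F(\theta^*,\Phi_n)f^*_n]
=-\E_\pi[\partial_\theta\hat f(\theta^*,\Phi_{n+1})f^*_n].\label{e:Ups}
\end{align}
The three forms of $\Ups^*$ agree by \eqref{e:fish} and $\E_\pi f^*_n=0$.\footnote{This is the value reached in the proof in \cite{LKM}, and in its formula for linear SA. The display in the introduction of \cite{LKM} has $\psi$ in place of $\hat f$ in the last form, which we take to be a misprint.} Since $\As$ is Hurwitz, there is a unique solution $Z^*$ to
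\begin{equation}\label{e:Z}
\As Z^*+Z^*(\As)^\T+\Sigma=0 .
\end{equation}

It is convenient to pair $\theta_n$ with $X_n:=\Phi_{n+1}$. The chain $(\theta_n,X_n)$ has kernel
\[
Qg(\theta,x)=\int g(\theta^+,y)\,P(x,dy),\qquad \theta^+:=\theta+\alpha f(\theta,x).
\]
The chains $\Psi_n$ and $(\theta_n,X_n)$ are built from the same two half-steps, taken in opposite orders. Their invariant laws are therefore in bijection, and corresponding laws have the same $\theta$-marginal.

\begin{lemma}\label{t:id}
For a $C^1$ function $h\colon\R^d\to\R$, let $h_\alpha=h+\alpha\nabla h\cdot\hat f$. Then
\begin{equation}\label{e:id}
Qh_\alpha-h_\alpha=\alpha\nabla h\cdot\barf+\cE_h,
\end{equation}
where
\[
\cE_h(\theta,x)=\big[h(\theta^+)-h(\theta)-\nabla h(\theta)\cdot(\theta^+-\theta)\big]
+\alpha\big[\nabla h(\theta^+)\cdot F(\theta^+,x)-\nabla h(\theta)\cdot F(\theta,x)\big].
\]
\end{lemma}

\begin{proof}
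By \eqref{e:fish}, $Qh_\alpha=h(\theta^+)+\alpha\nabla h(\theta^+)\cdot F(\theta^+,x)$ and $h_\alpha=h+\alpha\nabla h\cdot(f-\barf+F)$. Subtract.
\end{proof}

\subsection{Ergodicity and Lyapunov exponents}

\begin{theorem}\label{t:main}
Assume {\rm(A1)--(A5)} and {\rm(S1)}. There are $\alpha_0\in(0,1)$, $b_0<\infty$ and $\varrho>0$ such that the following hold for $0<\alpha\le\alpha_0$ and every initial condition $\Psi_0$.

\smallskip\noindent{\rm(i)} The chain $\{\Psi_n\}$ has a unique invariant law $\varpi$, and
\begin{align}
\limsup_{n\to\infty}\E\|\tilde\theta_n\|^4&\le b_0\alpha^2,\label{e:four}\\
\lim_{n\to\infty}\E[\tilde\theta_n\tilde\theta_n^\T]=\E_\varpi[\tilde\theta_0\tilde\theta_0^\T]&=\alpha Z^*+O(\alpha^{3/2}),\label{e:cov}
\end{align}
with $Z^*\ge0$. Under {\rm(S2)} the remainder in \eqref{e:cov} is $O(\alpha^2)$.

\smallskip\noindent{\rm(ii)} The bias $\beta:=\E_\varpi[\tilde\theta_0]$ satisfies $\|\beta\|\le b_0\alpha$. It is the limit of $\E[\tilde\theta_n]$, and the almost sure limit of $n^{-1}\sum_{k=1}^n\tilde\theta_k$. Moreover,
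\begin{equation}\label{e:target}
\lim_{n\to\infty}\E[\barf(\theta_n)]=\E_\varpi[\barf(\theta_0)]=\alpha\Ups_\alpha,\qquad\Ups_\alpha:=\E_\varpi[\Upsilon_{1}],
\end{equation}
and $\Ups_\alpha\to\Ups^*$ as $\alpha\downarrow0$. Under {\rm(S2)}, $\Ups_\alpha=\Ups^*+O(\alpha)$.

\smallskip\noindent{\rm(iii)} The chain can be realized jointly with a stationary version $\{\Psi_n^\infty:n\in\mathbb Z\}$ so that
\[
\limsup_{n\to\infty}\frac1n\log\|\theta_n-\theta_n^\infty\|\le-\varrho\alpha\qquad\text{a.s.}
\]
\end{theorem}

The proof also shows what remains true with no smoothness beyond (A1)--(A5).

\begin{corollary}\label{t:lip}
Under {\rm(A1)--(A5)} alone and for small $\alpha$, the bound \eqref{e:four} holds and an invariant law exists. Every invariant law satisfies $\|\beta\|\le b_0\alpha$ and the second equality in each of \eqref{e:cov} and \eqref{e:target}.
\end{corollary}

\section{Examples}\label{s:ex}

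In both examples $\Phi_n=(\xi_{n-1},\xi_n)$, where $\{\xi_n\}$ are independent fair signs, and $x=(w,w')$ denotes a point of $\X=\{-1,1\}^2$. Since $P^2(x,\cdot)=\pi$, condition (A2ii) holds with $V=0$, $W=1$, $b=1$ and $S_0=\X$. The function $L$ is constant, so (A4) holds too.

\subsection{A Lipschitz recursion with many steady states}

The noise in the first example is the ``zig-zag'' sequence of \cite{LKM}.

\begin{proposition}\label{t:ex1}
The function $f(\theta,x)=w'-w-\theta+w|\theta|$ satisfies {\rm(A1)--(A5)}. For every $\alpha>0$ there are infinitely many invariant laws.
\end{proposition}

\begin{proof}
We have $\barf(\theta)=-\theta$, so the assumptions hold. Fix $u$ with $|u|\le\alpha$. If $\theta_n=u+\alpha\xi_n$ then $\xi_n|\theta_n|=\theta_n$, and hence $\theta_{n+1}=\theta_n+\alpha(\xi_{n+1}-\xi_n)=u+\alpha\xi_{n+1}$. Each such $u$ gives a stationary solution with mean $u$.
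\end{proof}

\subsection{A Lipschitz Jacobian is not enough for the finer remainders}

Let $g(\theta)=\theta|\theta|/(1+|\theta|)$. Its derivative $g'(\theta)=1-(1+|\theta|)^{-2}$ is bounded and Lipschitz.

\begin{proposition}\label{t:ex2}
The function $f(\theta,x)=w'-\theta+(w-1)g(\theta)$ satisfies {\rm(A1)--(A5)} and {\rm(S1)}, with $\theta^*=0$, $Z^*=\frac12$ and $\Ups^*=0$. For some $c>0$ and all small $\alpha$,
\[
\E_\varpi[\theta_0^2]\le\alpha Z^*-c\,\alpha^{3/2},\qquad \Ups_\alpha\le\Ups^*-c\sqrt\alpha .
\]
\end{proposition}

The proof is in Appendix~\ref{a:ex}. In particular, the exponent $3/2$ in \eqref{e:cov} is sharp.

\section{Conclusions and further work}\label{s:con}

The steady-state theory of \cite{LKM} follows from one drift inequality and the ergodic theorem. The argument also gives somewhat more than was claimed for it. Corollary~\ref{t:mom} is a finite-time bound, valid for each moment once $\alpha$ is small enough. Assumption (A4) is used only through the bounds $L^k\le C_ke^W$, $k\ge1$, which allow $L$ to grow like any power of $W$.

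We have not treated noise whose kernel depends on $\theta$. The coupling argument would need a new idea in that setting, since two solutions no longer share a noise sequence.

\appendix
\section{Appendices}

Assumptions (A1)--(A5) are in force, and $\alpha\le1$. We translate coordinates so that $\theta^*=0$. By (A4), $L$ is at most a constant times $W$. We may thus take $L\ge1$ to be a multiple of $W$, with $\|f(\theta,x)\|\le L(x)(1+\|\theta\|)$. The letters $c,C$ denote positive constants and $\ell$ a moderate function. They may change from line to line, and never depend on $\alpha$ or on the initial condition.

Besides Birkhoff's theorem, the strong law for martingales and elementary ODE theory, we use three textbook results.

\head{(T1)} \cite[Thms.~15.0.1 and 16.0.1]{MT}. Suppose a $\psi$-irreducible aperiodic chain satisfies $Pu\le\lambda u+C1_S$, with $1\le u<\infty$, $\lambda<1$ and $S$ small. Then $\pi(u)<\infty$, and there are $C'<\infty$ and $\rho<1$ such that $|P^ng-\pi(g)|\le C'\rho^nu$ whenever $|g|\le u$.

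\head{(T2)} \cite{Tho}. If $P^n(x,\cdot)\to\pi$ in total variation, then the chain started at $x$ and the stationary chain can be coupled so that they agree from an a.s.\ finite time onward.

\head{(T3)} \cite{JM}. Consider a sequence of probability laws on $\R^d\times\X$ with a common second marginal and tight first marginals. Along a subsequence it converges to a probability law, in the sense that the integrals converge for every bounded measurable function that is continuous in $\theta$.

\subsection{Mean flow stability theory}

\begin{lemma}\label{t:G}
For each $q\ge4$ there is a $C^2$ function $G$ on $\R^d$ such that
\[
G(\theta)\ge c\|\theta\|^q,\qquad
\|\nabla^jG(\theta)\|\le C\|\theta\|^{q-j}\quad(j=0,1,2),\qquad
\nabla G(\theta)\cdot\barf(\theta)\le-c\|\theta\|^q .
\]
\end{lemma}

\begin{proof}
Let $\phi_t$ denote the mean flow and $\kappa$ the Lipschitz constant of $\barf$.

\subhead{Step 1: there is $T$ with $\|\phi_T(\theta)\|\le\frac12\|\theta\|$ for all $\theta$.}
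Either form of (A3) gives $T_1$ and $C_1$ such that
\begin{equation}\label{e:flow}
\|\phi_{T_1}(\theta)\|\le\tfrac12\|\theta\|+C_1 ,
\end{equation}
an inequality that survives translation with a new $C_1$. Under (A3$^\bullet$) it follows from $V_0(\phi_t(\theta))\le e^{-\varrho_vt}V_0(\theta)+C$ and $\varrho_v\|y\|-1\le V_0(y)\le C(1+\|y\|)$. Under (A3$^\circ$), choose $T_1$ so that the flow of $\barf_\infty$ maps the unit sphere into the ball of radius $\frac14$. The fields $\barf(a\,\cdot)/a$ are $\kappa$-Lipschitz, so they converge to $\barf_\infty$ locally uniformly. Gronwall's inequality then gives $\|\phi_{T_1}(\theta)\|\le\frac12\|\theta\|$ for large $\|\theta\|$, and \eqref{e:flow} follows.

Iterating \eqref{e:flow} gives $\|\phi_{kT_1}(\theta)\|\le\frac12\|\theta\|$ for $k\ge2$ and $\|\theta\|\ge8C_1$. On the ball $\|\theta\|\le8C_1$ we have $\|\phi_t(\theta)\|\le Ce^{-ct}\|\theta\|$, because the origin attracts compact sets uniformly and $\As$ is Hurwitz. Take $T=kT_1$ with $k$ large.

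\subhead{Step 2: a $C^1$ solution.}
Let $G_0(\theta)=\int_0^T\|\phi_t(\theta)\|^q\,dt$. We have $e^{-\kappa t}\|\theta\|\le\|\phi_t(\theta)\|\le e^{\kappa t}\|\theta\|$ and $\|\partial\phi_t\|\le e^{\kappa t}$. Hence $c\|\theta\|^q\le G_0\le C\|\theta\|^q$ and $\|\nabla G_0\|\le C\|\theta\|^{q-1}$. Also,
\[
\nabla G_0(\theta)\cdot\barf(\theta)=\|\phi_T(\theta)\|^q-\|\theta\|^q\le-\tfrac12\|\theta\|^q .
\]

\subhead{Step 3: smoothing at scale $\|\theta\|$.}
Let $\eta$ be a smooth probability density supported in the unit ball. For $0<\varepsilon\le\frac12$ set
\[
G(\theta)=\int G_0(y)\,\eta(z)\,dz,\qquad y=\theta+\varepsilon\|\theta\|z .
\]
Here $\frac12\|\theta\|\le\|y\|\le2\|\theta\|$, so $G\ge c\|\theta\|^q$. For $\theta\ne0$, the derivative of $y$ with respect to $\theta$ in the direction $\barf(\theta)$ is within $2\kappa\varepsilon\|\theta\|$ of $\barf(y)$. Therefore $\nabla G\cdot\barf\le(-2^{-q-1}+C\varepsilon)\|\theta\|^q$, with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so that the coefficient is negative.

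Finally, $G(\theta)=\int G_0(y)k(\theta,y)\,dy$ with $k(\theta,y)=(\varepsilon\|\theta\|)^{-d}\eta\big((y-\theta)/(\varepsilon\|\theta\|)\big)$. This kernel is smooth for $\theta\neq0$, is jointly homogeneous of degree $-d$, and vanishes for $\|y\|>2\|\theta\|$. So $\|\partial_\theta^jk\|\le C\|\theta\|^{-d-j}$, which gives the derivative bounds. They show that $G$ is $C^2$ at the origin as well.
\end{proof}

\subsection{Markov chain bounds}

\begin{lemma}\label{t:mc}
{\rm(i)} We have $Pv\le e^{-1}v+b_1$ for a constant $b_1$, and $L^kPv\le C_kv$ for each $k$. The function $L$ is moderate, and moderate functions have all moments under $\pi$.

\noindent{\rm(ii)} For each moderate $\ell$ there is a moderate $\ell'$ such that $|g|\le\ell$ implies $|Rg|\le\ell'$.

\noindent{\rm(iii)} We have $\|F(\theta,x)\|+\|\hat f(\theta,x)\|\le\ell(x)(1+\|\theta\|)$, and $F(\cdot,x)$ is $\ell(x)$-Lipschitz. Under {\rm(S1)}, $F(\cdot,x)$ is $C^1$ with $\partial_\theta F=RA$.
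\end{lemma}

\begin{proof}
The set $S=\{W\le b+1\}$ is small, and $v$ is bounded on it. For $0<\varepsilon\le1$, Jensen's inequality and (DV3) give
\[
Pv^\varepsilon\le e^{\varepsilon(b-W)}v^\varepsilon\le e^{-\varepsilon}v^\varepsilon+b_11_S .
\]
Thus (T1) applies to each $v^\varepsilon$. Since $1\le Pv\le e^{b-W}v$ and $L^k\le C_ke^W$, we obtain (i).

If $|g|\le\ell$, then (T1) gives $|P^ng-\pi(g)|\le C_k\rho_k^nv^{1/k}$ for each $k$, with constants that depend only on $k$ and $\ell$. So (ii) holds with $\ell'=\inf_kC_k(1-\rho_k)^{-1}v^{1/k}$.

For (iii), apply (ii) to $f(\theta,\cdot)/(1+\|\theta\|)$ and to the difference quotients of $f$. Under (S1), the series defining $F$ may be differentiated termwise, because the differentiated series converges uniformly in $\theta$.
\end{proof}

\subsection{Moment bounds}

The next result is the core of the proof.

\begin{proposition}\label{t:drift}
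For each $q\ge4$ and all sufficiently small $\alpha$, there is a function $\cV$ satisfying $c\|\theta\|^q\le\cV(\theta,x)\le C(1+\|\theta\|)^qv(x)$ and
\begin{equation}\label{e:drift}
Q\cV\le(1-c\alpha)\cV+C\alpha^{1+q/2}.
\end{equation}
\end{proposition}

\begin{proof}
Take $G$ from Lemma~\ref{t:G}, and define the following functions of $\theta$:
\[
r=\sqrt\alpha+\|\theta\|,\qquad s=\alpha(1+\|\theta\|),\qquad H=s^2r^{q-2}.
\]
Since $s\le\sqrt\alpha\,r$ and $\|\theta^+-\theta\|\le Ls$, one step multiplies each of $r$ and $s$ by at most $1+\sqrt\alpha L\le2L$.

\subhead{Step 1: the errors are bounded by $Hv$.}
On the segment from $\theta$ to $\theta^+$ we have $\|\nabla^2G\|\le\ell r^{q-2}$. So the first bracket in $\cE_G$ is at most $\ell H$ in absolute value. By Lemma~\ref{t:mc}, the remaining term is at most
\[
\|\nabla G(\theta^+)-\nabla G(\theta)\|\cdot\alpha\|F(\theta^+,x)\|
+\alpha\|\nabla G(\theta)\|\cdot\|F(\theta^+,x)-F(\theta,x)\|
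\le \ell r^{q-2}s\cdot\ell s+Csr^{q-2}\cdot\ell s .
\]
By the AM--GM inequality, $|\alpha\nabla G\cdot\hat f|\le\ell s\|\theta\|^{q-1}\le\frac12G+C\ell^2H$. Every moderate function is bounded by a multiple of $v$, so there is a constant $K$ with
\begin{equation}\label{e:err}
|\cE_G|\le KHv,\qquad|G_\alpha-G|\le\tfrac12G+KHv .
\end{equation}

\subhead{Step 2: $Hv$ contracts.}
We have $H(\theta^+)\le(1+\sqrt\alpha L)^qH\le(1+\sqrt\alpha(2L)^q)H$. Lemma~\ref{t:mc}(i) then gives, for small $\alpha$,
\begin{equation}\label{e:Hv}
Q(Hv)=H(\theta^+)\,Pv(x)\le H\big[(e^{-1}+C\sqrt\alpha)v+b_1\big]\le\tfrac12Hv+b_1H .
\end{equation}

\subhead{Step 3: add the two.}
Define
\[
\cV=G_\alpha+4KHv .
\]
By \eqref{e:err}, $\frac12G\le\cV\le\frac32G+5KHv$. Combining \eqref{e:id}, \eqref{e:err} and \eqref{e:Hv},
\[
Q\cV-\cV\le-c\alpha\|\theta\|^q-KHv+4Kb_1H .
\]
To absorb the last term, let $M\ge1$. If $\|\theta\|\le M\sqrt\alpha$, then $H\le\alpha r^q\le(M+1)^q\alpha^{1+q/2}$. Otherwise $r\le2\|\theta\|$ and $s\le(M^{-1}+\sqrt\alpha)\sqrt\alpha\,\|\theta\|$, so that $H\le2^{q}(M^{-1}+\sqrt\alpha)^2\alpha\|\theta\|^q$. Choosing $M$ large and then $\alpha$ small, we get
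\[
Q\cV-\cV\le-\tfrac c2\alpha\|\theta\|^q-KHv+C\alpha^{1+q/2}.
\]
The upper bound on $\cV$ turns this into \eqref{e:drift}.
\end{proof}

\begin{corollary}\label{t:mom}
For each $q\ge4$, the following hold for all sufficiently small $\alpha$.

\noindent{\rm(i)} $\E\|\theta_n\|^q\le C(1-c\alpha)^n(1+\|\theta_0\|)^qv(\Phi_0)+C\alpha^{q/2}$.

\noindent{\rm(ii)} The kernel $Q$ has an invariant law, and each invariant law $\mu$ satisfies $\E_\mu\|\theta\|^q\le C\alpha^{q/2}$.

\noindent{\rm(iii)} For any initial law, $\limsup_n n^{-1}\sum_{k<n}\|\theta_k\|^2\le C\alpha$ a.s.
\end{corollary}

\begin{proof}
Iterating \eqref{e:drift} gives $Q^n\cV\le(1-c\alpha)^n\cV+C\alpha^{q/2}$. This implies (i), since $\E v(X_0)\le e^bv(\Phi_0)$. If $\mu$ is invariant, then $\mu(\cV\wedge N)\le\mu((Q^n\cV)\wedge N)$. Letting $n\to\infty$ and then $N\to\infty$ gives the bound in (ii).

For existence, start from $\theta_0=0$ and $X_0\sim\pi$, and let $\mu_N$ be the average of the laws of $(\theta_n,X_n)$ over $n<N$. These laws have second marginal $\pi$ and bounded $q$th moments in $\theta$, so (T3) provides a limit $\mu$. The kernel $Q$ preserves the class of test functions $g$ in (T3), and $\mu_N(Qg)-\mu_N(g)\to0$. Hence $\mu$ is invariant.

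For (iii), condition on the initial state, take $q=4$, and let $U=(1+\alpha^{-2}\cV)^{1/2}$. Then $QU^2\le(1-c\alpha)U^2+C\alpha$, so $U_n=U(\theta_n,X_n)$ is bounded in $L_2$. Since $U\ge1$,
\[
QU\le U+\frac{QU^2-U^2}{2U}\le U-\tfrac c2\alpha U+C\alpha .
\]
Summing gives $\frac c2\alpha\sum_{k<n}U_k\le C\alpha n+U_0+M_n$, where $M_n$ is a martingale with $L_2$-bounded increments. Thus $M_n/n\to0$ a.s., and (iii) follows from $\|\theta_k\|^2\le C\alpha U_k$.
\end{proof}

\subsection{Coupling and ergodicity}

\begin{proposition}\label{t:couple}
Assume {\rm(S1)}. There is $\varrho>0$ such that the following holds for all small $\alpha$. Let $(\theta_n,X_n)$ and $(\theta_n',X_n')$ be two $Q$-chains on one probability space. Suppose that $\{X_n\}$ is stationary and that, almost surely, $X_n'=X_n$ for all large $n$. Then
\[
\limsup_{n\to\infty}\frac1n\log\|\theta_n-\theta_n'\|\le-\varrho\alpha\qquad\text{a.s.}
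\]
\end{proposition}

\begin{proof}
Since $\As$ is Hurwitz, Lyapunov's equation provides an inner-product norm in which $\|I+t\As\|\le1-4\varrho t$ for $0\le t\le t_0$, with $\varrho,t_0>0$. We use this norm, enlarging $L$ by a constant factor. For large $k$, the difference $\delta_k=\theta_k-\theta_k'$ satisfies
\[
\delta_{k+1}=(I+\alpha B_k)\delta_k,\qquad B_k=\int_0^1A(\theta_k'+t\delta_k,X_k)\,dt,\qquad\|B_k\|\le L(X_k).
\]

Let $J$ be a block of $m$ consecutive indices, with $\alpha m\le t_0$, and put $S_J=\sum_{k\in J}L(X_k)$. We claim that
\begin{equation}\label{e:block}
\log\Big\|\prod_{k\in J}(I+\alpha B_k)\Big\|\le-4\varrho\alpha m+\alpha\Big\|\sum_{k\in J}(B_k-\As)\Big\|+2\alpha^2S_J^2 .
\end{equation}
If $\alpha S_J\le1$, the product is within $e^{\alpha S_J}-1-\alpha S_J\le\alpha^2S_J^2$ of $I+\alpha\sum_JB_k$, and the claim follows from $\log y\le y-1$. If $\alpha S_J>1$, the left side is at most $\alpha S_J\le2\alpha^2S_J^2-1$, while $4\varrho\alpha m\le1$. This proves \eqref{e:block}.

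For $\varepsilon>0$ let $\omega_\varepsilon(x)=\sup_{\|\theta\|\le\varepsilon}\|A(\theta,x)-A(0,x)\|\le2L(x)$. According to whether or not both iterates lie in the $\varepsilon$-ball,
\[
\|B_k-A(0,X_k)\|\le\omega_\varepsilon(X_k)+2\varepsilon^{-1}L(X_k)\big(\|\theta_k\|+\|\theta_k'\|\big).
\]
By Cauchy--Schwarz and Corollary~\ref{t:mom}(iii), the time average of the last term has $\limsup$ at most $C\sqrt\alpha/\varepsilon$.

Now sum \eqref{e:block} over consecutive blocks. The stationary chain is mixing by (T1), so Birkhoff's theorem applies to the sequence of blocks. A final incomplete block contributes at most $\alpha S_J=o(n)$. We obtain, almost surely,
\[
\limsup_{n\to\infty}\frac{\log\|\delta_n\|}{\alpha n}\le-4\varrho
+\E\Big\|\frac1m\sum_{k<m}A(0,X_k)-\As\Big\|
+\pi(\omega_\varepsilon)
+\Big[\frac{C\sqrt\alpha}{\varepsilon}+2\alpha m\,\pi(L^2)\Big].
\]
The second term vanishes as $m\to\infty$, by the $L_1$ ergodic theorem. The third vanishes as $\varepsilon\to0$, by (S1) and dominated convergence. Fix $m$ and $\varepsilon$ so that each is at most $\varrho$. The bracket is then at most $\varrho$ for small $\alpha$.
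\end{proof}

\subsection{Bias and variance}\label{a:bias}

In this subsection $(\theta,X)$ is distributed according to any invariant law of $Q$. Thus $X\sim\pi$, and $\theta^+$ has the same law as $\theta$. We abbreviate
\[
f=f(\theta,X),\quad F^+=F(\theta^+,X),\quad D=F^+-F(\theta,X),\quad f_0=f(0,X),\quad F_0=F(0,X).
\]
Write $\cO_j$ for any random variable bounded in norm by $\ell(X)\,r^j(1+r)^k$ for some fixed $k$, where $r=\sqrt\alpha+\|\theta\|$. Finitely many such bounds occur below, and we fix $q$ larger than each exponent $j+k$. H\"older's inequality and Corollary~\ref{t:mom}(ii) then give
\[
\E\,\cO_j=O(\alpha^{j/2}).
\]
We have $\cO_i\cO_j=\cO_{i+j}$, $\theta=\cO_1$ and $\alpha=\cO_2$. By (A2i), (A5) and Lemma~\ref{t:mc},
\begin{equation}\label{e:first}
f=f_0+\cO_1,\qquad F^+=F_0+\cO_1,\qquad D=\alpha\,\cO_0,\qquad\barf(\theta)=\As\theta+\cO_2 .
\end{equation}

For polynomials $h$ of degree at most three, the mean of \eqref{e:id} is
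\begin{equation}\label{e:stat}
-\alpha\,\E[\nabla h(\theta)\cdot\barf(\theta)]=\E[\cE_h].
\end{equation}
Taking for $h$ the entries of $\theta$ and of $\theta\theta^\T$ gives two exact formulas:
\begin{align}
\E[\barf(\theta)]&=-\E[D],\label{e:lin}\\
-\E[\theta\barf(\theta)^\T+\barf(\theta)\theta^\T]&=\alpha\,\E[ff^\T+f(F^+)^\T+F^+f^\T]+\E[\theta D^\T+D\theta^\T].\label{e:quad}
\end{align}

\begin{proposition}\label{t:exp}
For small $\alpha$, every invariant law satisfies the following.

\noindent{\rm(i)} $\E[\barf(\theta)]=\alpha\Ups_\alpha$, $\ \E[\theta]=O(\alpha)$, and $\E[\theta\theta^\T]=\alpha Z^*+O(\alpha^{3/2})$.

\noindent{\rm(ii)} Under {\rm(S1)}, $\Ups_\alpha\to\Ups^*$ as $\alpha\downarrow0$.

\noindent{\rm(iii)} Under {\rm(S2)}, $\Ups_\alpha=\Ups^*+O(\alpha)$ and $\E[\theta\theta^\T]=\alpha Z^*+O(\alpha^2)$.
\end{proposition}

\begin{proof}
(i) Since $\psi=\barf-F$ and $\E\barf(\theta^+)=\E\barf(\theta)$, we have $\alpha\Ups_\alpha=-\E[D]$. Now \eqref{e:lin} gives the first claim, and with \eqref{e:first} it gives $\As\E[\theta]=O(\alpha)$.

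Because $\hat f(0,X)=f_0+F_0$, the matrix \eqref{e:Sigma} equals $\E[f_0f_0^\T+f_0F_0^\T+F_0f_0^\T]$. Substituting \eqref{e:first} in \eqref{e:quad},
\begin{equation}\label{e:lyap}
\As\E[\theta\theta^\T]+\E[\theta\theta^\T](\As)^\T+\alpha\Sigma=O(\alpha^{3/2}).
\end{equation}
The map $Z\mapsto\As Z+Z(\As)^\T$ is invertible, so the last claim follows from \eqref{e:Z}. It also shows that $Z^*\ge0$.

(ii) Under (S1),
\begin{equation}\label{e:D}
D/\alpha=\int_0^1\partial_\theta F(\theta+t\alpha f,X)\,f\,dt .
\end{equation}
As $\alpha\downarrow0$, $\theta\to0$ in probability while the law of $X$ stays fixed. By continuity of $\partial_\theta F(\cdot,x)$, the difference $D/\alpha-\partial_\theta F(0,X)f_0$ tends to zero in probability. It is bounded in $L_2$, so its mean tends to zero. Compare with \eqref{e:Ups}.

(iii) Write $\Lambda$ for any term $a(X)\theta$, in which $a$ is a moderate function whose values are linear maps. Such terms have small mean:
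\begin{equation}\label{e:Lambda}
\E[\Lambda]=O(\alpha).
\end{equation}
Indeed, the function $g(\theta,x)=\hat a(x)\theta$ satisfies $Qg-g=\alpha(Ra)f-(a-\pi(a))\theta$. Taking means gives $\E[a(X)\theta]=\pi(a)\E[\theta]+\alpha\E[(Ra)f]$, which is $O(\alpha)$ by (i).

Applying $\pi$ and $R$ to (S2) gives expansions of the same form for $\bar A$ and $\partial_\theta F$. Together with \eqref{e:D}, they refine \eqref{e:first} to
\begin{gather*}
f=f_0+\Lambda+\cO_2,\qquad F^+=F_0+\Lambda+\cO_2,\qquad
D=\alpha\big[\partial_\theta F(0,X)f_0+\Lambda+\cO_2\big],\\
\barf(\theta)=\As\theta+p_2(\theta)+\cO_3,
\end{gather*}
where $p_2$ is a vector of quadratic forms. By \eqref{e:Lambda}, $\Ups_\alpha=-\E[D]/\alpha=\Ups^*+O(\alpha)$, and the right side of \eqref{e:quad} is $\alpha\Sigma+O(\alpha^2)$. So the remainder in \eqref{e:lyap} is $O(\alpha^2)$, provided that $\E[p(\theta)]=O(\alpha^2)$ for each cubic form $p$.

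Given $p$, the cubic form $h(\theta)=-\int_0^\infty p(e^{t\As}\theta)\,dt$ solves $\nabla h\cdot\As\theta=p$. Hence $\nabla h\cdot\barf=p+\cO_4$. Taylor's formula and \eqref{e:first} give
\[
\cE_h=\alpha^2\Big(\nabla^2h(\theta)\big[f_0,\tfrac12f_0+F_0\big]+\cO_2\Big)=\alpha^2(\Lambda+\cO_2),
\]
because $\nabla^2h$ is linear in $\theta$. Now \eqref{e:stat} and \eqref{e:Lambda} yield $\E[p(\theta)]=O(\alpha^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{t:lip}]
Choose $\alpha_0$ so that the preceding results hold for $q=4$, for $q=8$, and for the value of $q$ fixed in this subsection. Corollary~\ref{t:lip} is contained in Corollary~\ref{t:mom} and Proposition~\ref{t:exp}(i). Assume (S1) from now on.

Two stationary $Q$-chains have noise paths with the same law. We may realize them on a common noise path, by sampling each from its conditional law given that path. Proposition~\ref{t:couple} then shows that the two invariant laws agree on the functions $g(\theta)1_B(x)$, with $g$ bounded and Lipschitz. So the invariant law is unique, and the stationary chain is ergodic.

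Given $\Psi_0$, use (T2) to couple $\{\Phi_n\}$ with a stationary noise path. Sample the two-sided stationary process $\{\Psi_n^\infty\}$ from its conditional law given that path. Proposition~\ref{t:couple} gives part (iii).

The eighth moments of $\theta_n$ and $\theta_n^\infty$ are bounded in $n$, so $\theta_n-\theta_n^\infty\to0$ in $L_4$ as well as almost surely. This identifies the limits of the expectations in (i) and (ii). With Birkhoff's theorem, it also identifies the limit of the averages. The remaining claims are in Proposition~\ref{t:exp}.
\end{proof}

\subsection{The second example}\label{a:ex}

\begin{proof}[Proof of Proposition~\ref{t:ex2}]
Here $\barf=-\theta-g$, $\barf_\infty=-2\theta$ and $\As=-1$, so the assumptions hold. A direct computation gives $F(\theta,x)=w'g(\theta)$. Thus $f_0=w'$, $F_0=0$, $\Sigma=1$, $Z^*=\frac12$ and $\Ups^*=0$.

In the notation of Appendix~\ref{a:bias}, with $X=(w,w')$ and using $g'(\theta)=2|\theta|+\cO_2$,
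\[
f=w'-\theta+\cO_2,\qquad F^+=\cO_2,\qquad D=\alpha(2|\theta|+\cO_2),\qquad
\theta\barf(\theta)=-\theta^2-|\theta|^3+\cO_4 .
\]
The sign $w'$ is independent of $\theta$, so $\E[f^2]=1+O(\alpha)$. From $\alpha\Ups_\alpha=-\E[D]$ and \eqref{e:quad} we obtain
\[
\Ups_\alpha=-2\,\E|\theta|+O(\alpha),\qquad \E[\theta^2]=\tfrac12\alpha-\E|\theta|^3+O(\alpha^2).
\]
Since $\E[\theta^2]\sim\alpha/2$ and $\E[\theta^4]=O(\alpha^2)$, H\"older's inequality gives
\[
\E|\theta|^3\ge(\E\theta^2)^{3/2}\ge c\,\alpha^{3/2},\qquad
\E|\theta|\ge(\E\theta^2)^{3/2}(\E\theta^4)^{-1/2}\ge c\sqrt\alpha .\qedhere
\]
\end{proof}

\end{document}
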